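\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1.}}

\title{\bf Classification of the positive solutions of elliptic equations with mixed absorption-reaction by their boundary trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nonnegative solutions of (E) $-\Delta u+u^p-M|\nabla u|^q=0$ in a bounded smooth domain of $\mathbb R^N$, where $M>0$ and $1<q<p$, without any assumption on their growth or on the set where they blow up. When $q\neq\frac{2p}{p+1}$, the boundary trace is a bijection from the set of solutions onto the set of outer regular Borel measures if and only if $p<\frac{N+1}{N-1}$ and $q<\frac{N+1}{N}$. When $q=\frac{2p}{p+1}$ the same holds if $M$ is small or large. When $q<\frac{2p}{p+1}$ we obtain a classification for every $p>1$, and all the positive solutions of (E) are $\sigma$-moderate.
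\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35J67, 35A02, 35B44.\smallskip

\noindent{\it Keywords:} elliptic equations, boundary trace, Borel measures, uniqueness, eikonal equation, boundary layer, super and subsolutions.

\tableofcontents

\section{Introduction}

This article is devoted to the description of all the nonnegative solutions of
\begin{equation}\label{E}
-\Delta u+u^p-M|\nabla u|^q=0
\end{equation}
in a bounded smooth domain $\Om$ of $\mathbb R^N$ ($N\ge2$), where $M>0$ and $1<q<p$. By a solution we mean a nonnegative function in $C^2(\Om)$, and nothing is assumed at the boundary. A solution is either positive or identically zero.

Dropping one of the three terms gives the Emden-Fowler equation
\begin{equation}\label{EF}
-\Delta v+v^p=0,
\end{equation}
the Riccati equation $-\Delta u=M|\nabla u|^q$, or the eikonal equation $u^p=M|\nabla u|^q$. Their scaling exponents are respectively
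\[
\alpha=\frac2{p-1},\qquad \beta=\frac{2-q}{q-1},\qquad \gamma=\frac q{p-q}.
\]
Set $\sigma=(p+1)q-2p$. Then $\gamma<\alpha<\beta$ if $\sigma<0$, the order is reversed if $\sigma>0$, and the three exponents coincide if $\sigma=0$.

The singular solutions of \eqref{E} have been investigated by Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron \cite{BGV1,BGV2,BGV3}. In \cite{BGV3} they analyse isolated interior singularities, mainly radial ones. The strongest are of Emden-Fowler type if $\sigma<0$, and behave like the eikonal solution $X_M|x|^{-\gamma}$, with $X_M=(M\gamma^q)^{\frac1{p-q}}$, if $\sigma>0$. In \cite{BGV2} they construct solutions with an isolated boundary singularity, and they solve the Dirichlet problem for Dirac masses in the subcritical range and for small measures subject to capacitary conditions. Solutions which blow up on the whole boundary go back to Bandle and Giarrusso \cite{BG}. Among the open problems of \cite[Section 4.3.3]{BGV2} are the existence of a boundary trace for an arbitrary positive solution, and uniqueness when the boundary datum is a measure.

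For \eqref{EF} the theory is complete. After the works of Gmira and V\'eron \cite{GV} and Le Gall \cite{LG}, Marcus and V\'eron \cite{MV1,MVb} proved that for $p<\frac{N+1}{N-1}$ each outer regular Borel measure on $\bd$ is the trace of exactly one solution. For larger $p$ a finer trace is needed, and the classification was achieved by Mselati \cite{Ms}, Dynkin \cite{Dy}, Marcus and V\'eron \cite{MV3} and Marcus \cite{Ma}. Traces for equations where the gradient term is an absorption are studied in \cite{NV,MN}. The uniqueness theory of \eqref{EF} relies on convexity: the sum of two solutions, or a multiple $kv$ with $k>1$, is a supersolution. Both properties are lost for \eqref{E}.

Let $d(x)=\dist(x,\bd)$, $\Om_t=\{x\in\Om:d(x)>t\}$ and $\Sigma_t=\partial\Om_t$. The {\it regular set} $\CR(u)$ of a solution $u$ consists of the points $y\in\bd$ such that
\[
\int_{\Om\cap B_R(y)}(u^p+|\nabla u|^q)\,d\,dx<\infty\quad\text{for some }R>0,
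\]
and the {\it singular set} is the closed set $\CS(u)=\bd\setminus\CR(u)$. On $\CR(u)$ the measures $u\,dS\lfloor_{\Sigma_t}$ converge, as $t\to0$, to a Radon measure $\mu(u)$. The {\it trace} of $u$ is $\Tr u=(\CS(u),\mu(u))$. It belongs to the set $\mathfrak B$ of couples $(S,\mu)$ where $S\subset\bd$ is closed and $\mu$ is a nonnegative Radon measure on $\bd\setminus S$, possibly unbounded. As in \cite{MV1}, $\mathfrak B$ is identified with the set of outer regular Borel measures on $\bd$. Our main result is the following.

\begin{theorem}\label{T1}
Let $M>0$, $1<q<p$ and $q\ne\frac{2p}{p+1}$. Then $\Tr$ is a bijection from the set of nonnegative solutions of \eqref{E} onto $\mathfrak B$ if and only if
\begin{equation}\label{sub}
p<\frac{N+1}{N-1}\quad\text{and}\quad q<\frac{N+1}N.
\end{equation}
\end{theorem}

In the scale invariant case the two conditions in \eqref{sub} are equivalent, and our result depends on $M$.

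\begin{theorem}\label{T2}
Let $q=\frac{2p}{p+1}$ and $1<p<\frac{N+1}{N-1}$.\smallskip

\noindent 1- For any $M>0$, every $(S,\mu)\in\mathfrak B$ is the trace of a solution of \eqref{E}. This solution is unique if $S=\emptyset$.\smallskip

\noindent 2- There exist $M_1,M_2>0$, depending only on $N$ and $p$, such that $\Tr$ is a bijection onto $\mathfrak B$ if $M\le M_1$ or $M\ge M_2$.
\end{theorem}

We do not know whether uniqueness holds when $M_1<M<M_2$ and $S\neq\emptyset$.

When $\sigma<0$ the classification extends to all the supercritical exponents.

\begin{theorem}\label{T3}
Let $M>0$, $p>1$ and $1<q<\frac{2p}{p+1}$.\smallskip

\noindent 1- The relation
\begin{equation}\label{corr}
\text{for every $\eps>0$ there is $C_\eps$ such that }\ v\le u\le(1+\eps)v+C_\eps d\ \text{ in }\Om
\end{equation}
defines an order isomorphism between the nonnegative solutions $v$ of \eqref{EF} and the nonnegative solutions $u$ of \eqref{E}. The constants $C_\eps$ can be chosen independent of $v$, and $u$ and $v$ have the same trace.\smallskip

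\noindent 2- Let $\mu\ge0$ be a bounded measure on $\bd$. There exists a solution with trace $(\emptyset,\mu)$ if and only if $\mu$ vanishes on the Borel subsets of $\bd$ with zero Bessel capacity $C_{2/p,p'}$. This solution is unique.\smallskip

\noindent 3- Every positive solution of \eqref{E} is $\sigma$-moderate, that is, the limit of an increasing sequence of the solutions obtained in 2.
\end{theorem}

Through \eqref{corr}, the solutions of \eqref{E} are thus parametrized by the precise traces of \cite{MV3,Ma}. Under \eqref{sub}, or if $\sigma<0$, we also prove that the singular set is characterized by
\begin{equation}\label{dich}
y\in\CS(u)\iff\lim_{t\to0}\int_{\Sigma_t\cap B_R(y)}u\,dS=\infty\quad\text{for all }R>0.
\end{equation}

The next statement concerns isolated singularities when $\sigma>0$. Minimal solutions with a Dirac mass were constructed in \cite{BGV2}, where uniqueness and the blow-up rate of their limit were left undecided in this range.

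\begin{corollary}\label{C}
Let $M>0$, $\frac{2p}{p+1}<q<\min\{p,\frac{N+1}N\}$ and $0\in\bd$. The positive solutions of \eqref{E} which vanish continuously on $\bd\setminus\{0\}$ are the solutions $u_k$ with trace $(\emptyset,k\delta_0)$, $k>0$, and their increasing limit $u_\infty$. Moreover $|x|^\gamma u_\infty(x)\to X_M$ as $x\to0$ nontangentially.
\end{corollary}

The main difficulty is uniqueness when $\sigma>0$. Near $S$ a solution follows the eikonal equation, except in a thin boundary layer. There it is governed by the Riccati equation, with the arbitrary measure $\mu$ as datum. We do not attempt to describe this layer. Let $w$ be the difference of two solutions with the same trace, and let $A$ be the size of one of them just outside the layer. We show that, for a large power $\omega$, the product $wA^\omega$ increases along a chain of points slightly faster than the eikonal equation permits. The layer is crossed by means of a corrector built from the solution itself.

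Theorem \ref{T3} is proved in Section 2. Section 3 deals with existence and with the regular part of the trace, and Sections 4 and 5 with uniqueness when $\sigma>0$ and $\sigma=0$. The a priori estimates are gathered in the Appendix. They include the inequality
\begin{equation}\label{H}
|\nabla u|\le C_0\,\frac ud,\qquad C_0=C_0(N,p,q),
\end{equation}
valid for $1<q<\min\{p,2\}$ and all $M\ge0$. It implies the Harnack inequality, which is proved in \cite{BGV3} for $\sigma\le0$.

\section{The case $1<q<\frac{2p}{p+1}$}

\subsection{The trace and a linear barrier}

The tools of this paragraph do not depend on the sign of $\sigma$. We fix $t_0>0$ such that $d$ is smooth on $\{d\le2t_0\}$ and we write $\nu=\nabla d$ there. The domains $\Om_t$, $0\le t\le t_0$, are uniformly smooth, so Lemmas \ref{bar} and \ref{tent} below hold in $\Om_t$, with $d-t$ in place of $d$ and with constants independent of $t$.

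If $u$ is a subsolution of \eqref{E} and $U\ge0$ a supersolution, then $u-U$ has no positive local maximum, since at such a point we would have $u^p\le U^p$. We refer to this as the comparison principle. Adding a positive constant to $U$ gives a supersolution. Suppose $q<2$. Then the sum of two nonnegative supersolutions of the equation with coefficient $2M$ is a supersolution of \eqref{E}. Also, the Dirichlet problem with nonnegative Lipschitz data is solvable \cite{BMP,GT}, and by the Appendix any family of solutions is relatively compact in $C^2_{loc}$.

Let $\mathbb P$ and $\mathbb G$ be the Poisson and Green operators of $\Om$. If $F\in L^1(\Om;d\,dx)$, then $\int_{\Sigma_t}\mathbb G[|F|]\,dS\to0$ as $t\to0$ \cite[Chapter 1]{MVb}. Let $\zeta\ge0$ be smooth and vanish near $\CS(u)$. Then $F=-\Delta(\zeta u)\in L^1(\Om;d\,dx)$. The harmonic function $\zeta u-\mathbb G[F]$ is larger than $-\mathbb G[|F|]$, hence nonnegative. By the Herglotz theorem the measure $\mu(u)$ exists, and
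\begin{equation}\label{rep}
\zeta u=\mathbb P[\zeta\mu(u)]+\mathbb G[-\Delta(\zeta u)].
\end{equation}

The next lemma replaces, for our purpose, the perturbation theory of Ancona \cite{An}. The use of a concave function of a quotient is a classical device of criticality theory, see \cite{DFP}.

\begin{lemma}\label{bar}
Let $C_0,\delta>0$. There exists $d_0>0$ such that, for any positive $v\in C^2(\Om)$ with $|\nabla v|\le C_0v/d$, there is a $C^2$ function $\psi$ on $\{0<d<d_0\}$ satisfying $0<\psi<v$, $|\nabla\psi|\le(C_0+1)v/d$, and
\[
-\Delta\psi+W\psi\ge d^{\delta-2}v\quad\text{whenever }W\ge0\text{ and }\Delta v\le Wv.
\]
\end{lemma}

\begin{proof}
Fix $x_*\in\Om_{2t_0}$ and set $\eta=v(x_*)d^{1/2}$, $z=\eta/v$. For $d$ small we have $-\Delta\eta\ge\eta/(8d^2)$ and, by integration of the gradient bound, $|\ln z|\le C_1|\ln d|$. Let $b=\min\{1,\delta/(2C_1)\}$ and $f(z)=z^b/(1+z^b)$. This function is concave and increasing, $0\le f-zf'\le1$, and
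\[
zf'(z)\ge\tfrac b4\min\{z,z^{-1}\}^b\ge\tfrac b4d^{\delta/2}.
\]
For $\psi=vf(z)$ we have $\nabla\psi=(f-zf')\nabla v+f'\nabla\eta$ and
\[
\Delta\psi=(f-zf')\Delta v+f'\Delta\eta+vf''|\nabla z|^2\le W\psi-\tfrac b{32}d^{\delta/2-2}v.
\]
The result follows if $d_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Set $2\delta=-\sigma/(p-1)=1-(\alpha+1)(q-1)>0$. By \eqref{KO}, any solution $u$ of \eqref{E} or of \eqref{EF} satisfies $u\le Cd^{-\alpha}$, hence
\begin{equation}\label{small}
(u/d)^q\le Cd^{2\delta-2}u.
\end{equation}
We denote by $\psi[u]$ the function given by Lemma \ref{bar}, which applies by \eqref{H}, and we use it with $W=u^{p-1}$.

\step{Step 1: comparison} Let $u_1,u_2$ be two solutions of \eqref{E}, or two solutions of \eqref{EF}, such that $u_2\le(1+\eps)u_1+C_\eps d$ for all $\eps>0$. We claim that $u_2\le u_1$. This is clear if $u_1=0$. Otherwise let $\Psi=(1+\tau)u_1+\tau\psi[u_1]$, with $0<\tau\le1$. By \eqref{small},
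\begin{gather*}
-\Delta\Psi+\Psi^p\ge-\Delta\Psi+u_1^{p-1}\Psi\ge M|\nabla u_1|^q+\tau d^{\delta-2}u_1,\\
M|\nabla\Psi|^q\le M|\nabla u_1|^q+C\tau d^{2\delta-2}u_1.
\end{gather*}
So $\Psi$ is a supersolution in a strip $\{d<d_1\}$ independent of $\tau$. Since $\limsup_{d\to0}(u_2-\Psi)\le0$, we get $u_2-\Psi\le\max_{\Sigma_{d_1}}(u_2-u_1)_+$ in the strip. Let $\tau\to0$. If $\sup(u_2-u_1)$ were positive it would be achieved in $\overline{\Om_{d_1}}$, which is impossible.

\step{Step 2: the correspondence} For $d_1$ small and any $K>0$, the function
\[
\phi=c\big(\kappa^{-\beta}-(d+\kappa)^{-\beta}\big)
\]
satisfies $-\Delta\phi\ge2M|\nabla\phi|^q$ and $0\le\phi\le C_\kappa d$ in $\{d<d_1\}$, and $\phi\ge K$ on $\Sigma_{d_1}$, provided $c$ and then $\kappa$ are small.

Let $v>0$ solve \eqref{EF}, and let $u_n\ge v$ be the solution of \eqref{E} in $\Om_{1/n}$ equal to $v$ on $\Sigma_{1/n}$. For $0<\eps<1$, the function $\Psi=v+\eps\psi[v]$ satisfies
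\[
-\Delta\Psi+\Psi^p\ge\eps d^{\delta-2}v\ge2M|\nabla\Psi|^q
\]
in a strip $\{d<d_1\}$, where $d_1$ depends on $\eps$ but not on $v$. We take for $K$ the bound on $\overline{\Om_{d_1}}$ given by \eqref{KO} for solutions in $\Om_{d_1/2}$. Then $u_n\le\Psi+\phi$ in the strip for large $n$. A subsequence of $u_n$ converges to a solution $u$ satisfying \eqref{corr}.

Conversely let $u>0$ solve \eqref{E}, and let $v_n\le u$ be the solution of \eqref{EF} in $\Om_{1/n}$ equal to $u$ on $\Sigma_{1/n}$. Set $\underline v=u-\eps\psi[u]-\phi$. At the points of a strip $\{d<d_1\}$ where $\underline v>0$,
\[
-\Delta\underline v+\underline v^p\le-\Delta\underline v+u^{p-1}\underline v\le M|\nabla u|^q-\eps d^{\delta-2}u\le0.
\]
As $\underline v\le0$ on $\Sigma_{d_1}$, we get $v_n\ge\underline v$. A limit $v$ of the $v_n$ satisfies $(1-\eps)u-C_\eps d\le v\le u$ for all $\eps$, which is \eqref{corr}. By Step 1 each of $u$ and $v$ determines the other and is an increasing function of it.

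\step{Step 3: the traces} By \cite{MV1,MVb}, near a singular point of $v$ the function $v^pd$ is not integrable and the limit in \eqref{dich} is infinite. The same is then true of $u\ge v$. Near a regular point of $v$, the function $v^pd$ is integrable and $v\,dS\lfloor_{\Sigma_t}$ converges. By \eqref{corr}, $u^pd$ is integrable and $u\,dS\lfloor_{\Sigma_t}$ has the same limit. Moreover $|\nabla u|^qd\le Cd^{2\delta-1}u$ is integrable. This proves 1 and \eqref{dich}.

Assertions 2 and 3 hold for \eqref{EF}, by \cite{MV1,MV2} and \cite{Ma} (see Theorems B, C and 1 in \cite{Ma}). Since $C_\eps$ does not depend on $v$, relation \eqref{corr} passes to increasing limits. Therefore both assertions are transferred to \eqref{E}.\qed

\section{The case $p<\frac{N+1}{N-1}$ and $q<\frac{N+1}{N}$}

Except in Proposition \ref{nec} we assume \eqref{sub}, and $M>0$ and the sign of $\sigma$ are arbitrary. We set
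\[
2\delta=\min\{N+1-(N-1)p,\ N+1-Nq\}\in(0,1).
\]
If a positive function satisfies $u\le Cd^{1-N}$ and $|\nabla u|\le Cu/d$, then
\begin{equation}\label{subc}
|\nabla u|^{q-1}\le Cd^{2\delta-1}\quad\text{and}\quad u^p+|\nabla u|^q\le Cd^{2\delta-2}u.
\end{equation}

\subsection{The regular set}

\begin{lemma}\label{loc}
Let $y\in\bd$, $R,k>0$ and $0\le t\le t_0$. Let $u\in C(\overline{\Om_t})$ be a solution in $\Om_t$ with $\int_{\Sigma_t\cap B_{2R}(y)}u\,dS\le k$. Then
\[
u\le C(d-t)^{1-N}\ \text{ in }\Om_t\cap B_R(y),\qquad\int_{\Sigma_\tau\cap B_R(y)}u\,dS\le C\ \text{ for }t<\tau\le2t_0,
\]
where $C$ does not depend on $u$ and $t$.
\end{lemma}

\begin{proof}
Let $H\in C(\overline{\Om_t})$ be positive and harmonic, with $H\ge u$ on $\Sigma_t\cap B_{2R}(y)$ and $\int_{\Sigma_t}H\,dS\le k+1$. It satisfies both estimates. Let $\Psi=H+\psi$, where $\psi$ is associated to $H$ by Lemma \ref{bar} in $\Om_t$. By \eqref{subc},
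\[
-\Delta\Psi\ge(d-t)^{\delta-2}H\ge2M|\nabla\Psi|^q\quad\text{if }0<d-t<d_1=d_1(k).
\]
Let $h$ be the supersolution in $B_{2R}(y)$ given by Proposition \ref{A1} for the coefficient $2M$, and let $K$ be the bound \eqref{KO} for $u$ on $\{d-t\ge d_1\}$. By comparison $u\le\Psi+h+K$ in the strip. Hence $u\le2H+C$ in $\Om_t\cap B_R(y)$.
\end{proof}

Suppose that the integral in \eqref{dich} is bounded along a sequence $t\to0$ for some $R$. Then the two estimates of Lemma \ref{loc} hold near $y$ with $t=0$, and $y\in\CR(u)$ by \eqref{subc}. This proves \eqref{dich}. It also shows that $u\le Cd^{1-N}$ near any regular point.

The following linear estimate has no connection with the exponents.

\begin{lemma}\label{tent}
Let $y\in\bd$, and assume that $d$ is smooth with $R|D^2d|\le1$ in $\Om\cap B_R(y)$. Let $w\in C^2(\Om\cap B_R(y))$ satisfy $w\le K(R/d)^j$ for some $K,j>0$, $\limsup w\le0$ at each point of $\bd\cap B_R(y)$, and
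\[
-\Delta w\le\frac{|\nabla w|}{4d}\quad\text{where }w>0\text{ and }d\le c_1R.
\]
Then $w\le CK(d/R)^{1/2}$ in $\Om\cap B_{R/4}(y)$, with $C=C(N,j,c_1)$.
\end{lemma}

\begin{proof}
We may take $R=K=1$. Let $\zeta=\frac14-|x-y|^2$, $h=d^{1/2}\zeta^{-j-1/2}$ and $D=\{x\in\Om:d<c\zeta\}$, with $c\le c_1$. In $D$,
\[
-\Delta h\ge(\tfrac14-Cc)h/d^2,\qquad|\nabla h|\le(\tfrac12+Cc)h/d,
\]
so $-\Delta h>|\nabla h|/(4d)$ if $c$ is small. Thus $w-c^{-j-1/2}h$ has no positive maximum in $D$. Its upper limit on $\partial D$ is nonpositive, hence $w\le c^{-j-1/2}h$ in $D$. In $B_{1/4}(y)$ we have $\zeta\ge\frac3{16}$, and $d\ge\frac3{16}c$ outside $D$. The estimate follows.
\end{proof}

If $u_1,u_2$ are solutions and $w=u_2-u_1$, the convexity of $|\cdot|^q$ gives
\begin{equation}\label{diff}
-\Delta w+u_2^p-u_1^p\le Mq|\nabla u_2|^{q-1}|\nabla w|.
\end{equation}

\begin{proposition}\label{reg}
If $y\in\CR(u_1)\cap\CR(u_2)$ and $\mu(u_2)\le\mu(u_1)$ near $y$, then $\limsup_{x\to y}(u_2-u_1)(x)\le0$. In particular there is at most one solution with a given trace $(\emptyset,\mu)$.
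\end{proposition}

\begin{proof}
In a small ball $B_{2R}(y)$ we have $w\le u_2\le Cd^{1-N}$, and $-\Delta w\le Bd^{2\delta-1}|\nabla w|$ where $w>0$, for some constant $B$. By \eqref{rep}, $\int_{\Sigma_t\cap B_{2R}(y)}w_+\,dS\to0$. Hence there are positive harmonic functions $H_t\in C(\overline{\Om_t})$, larger than $w$ on $\Sigma_t\cap B_{2R}(y)$, which tend to $0$ pointwise as $t\to0$. Let $\Psi_t=H_t+\psi_t\le2H_t$, with $\psi_t$ given by Lemma \ref{bar} in $\Om_t$. After reducing $R$ independently of $t$, we have in $\Om_t\cap B_{2R}(y)$
\[
-\Delta\Psi_t\ge Bd^{2\delta-1}|\nabla\Psi_t|\quad\text{and}\quad Bd^{2\delta-1}\le\frac1{4(d-t)}.
\]
So Lemma \ref{tent} applies to $w-\Psi_t$ in $\Om_t\cap B_R(y+t\nu(y))$. Letting $t\to0$ we obtain $w\le Cd^{1/2}$ near $y$.
\end{proof}

\subsection{Existence and non-existence}

\begin{proposition}\label{ex}
Every $(S,\mu)\in\mathfrak B$ is the trace of a solution.
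\end{proposition}

\begin{proof}
Choose Lipschitz functions $f_n\ge0$ on $\bd$ which converge vaguely to $\mu$ on $\bd\setminus S$, and such that $\int_{B_R(y)\cap\bd}f_n\,dS\to\infty$ for all $y\in S$ and $R>0$. For instance, add $n^N(1-n\dist(\cdot,S))_+$ to a regularization of $\mu\lfloor_{\{\dist(\cdot,S)>1/n\}}$. Up to a subsequence, the solutions $u_n$ with boundary values $f_n$ converge to a solution $u$.

Let $\zeta\ge0$ be smooth and vanish near $S$. The estimates of Lemma \ref{loc}, with $t=0$, hold on the support of $\zeta$ uniformly in $n$, and therefore for $u$. Thus $\CS(u)\subset S$. By \eqref{subc}, $\int_{\{d<t\}}|\Delta(\zeta u_n)|\,d\,dx\le Ct^{2\delta}$, so $\Delta(\zeta u_n)\to\Delta(\zeta u)$ in $L^1(\Om;d\,dx)$. Passing to the limit in \eqref{rep} gives $\mu(u)=\mu$ on $\bd\setminus S$.

Let $y\in S$ and $R,k>0$. For large $n$ there are Lipschitz functions $0\le g_n\le f_n$, supported in $B_R(y)$, with integral $k$. By the first part, a subsequence of the corresponding solutions converges to a solution $\tilde u\le u$ whose trace is a measure of mass $k$ carried by $\overline B_R(y)$. As $k$ and $R$ are arbitrary, $y\in\CS(u)$.
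\end{proof}

\begin{proposition}\label{nec}
If \eqref{sub} fails, there is no solution with trace $(\emptyset,\delta_y)$.
\end{proposition}

\begin{proof}
Such a solution would be $u=\mathbb P[\delta_y]+\mathbb G[F]$ with $F\in L^1(\Om;d\,dx)$. Let $B=B_{1/2}(\nu(y))$ and $B^r=y+rB$. The Green function satisfies $r^{-1}\int_{B^r}G(x,z)\,dx\le Cd(z)$, and the left-hand side tends to $0$ with $r$ for fixed $z$. By dominated convergence, $r^{N-1}u(y+r\,\cdot)$ converges in $L^1(B)$ to the Poisson kernel of a half-space. By lower semicontinuity, for small $r$,
\[
\int_{B^r}u^pd\,dx\ge cr^{N+1-(N-1)p},\qquad\int_{B^r}|\nabla u|^qd\,dx\ge cr^{N+1-Nq}.
\]
The balls with $r=4^{-j}$ are disjoint. Summing over them contradicts $y\in\CR(u)$.
\end{proof}

\section{The case $\frac{2p}{p+1}<q<\frac{N+1}{N}$}

In this section we prove uniqueness when $\sigma>0$, and at the same time when $\sigma=0$ and $M$ is large. We assume $\sigma\ge0$ and $q<\frac{N+1}N$. Then $N-1<\beta\le\alpha\le\gamma$, and \eqref{sub} holds.

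Multiplying $u$ by $M^{\frac1{q-1}}$ we write \eqref{E} as
\begin{equation}\label{El}
\Delta u=\lambda u^p-|\nabla u|^q,\qquad\lambda=M^{-\frac{p-1}{q-1}}.
\end{equation}
We set
\[
E(u)=\lambda^{\frac1q}u^{\frac pq},\qquad\ell(u)=\frac u{E(u)}=\lambda^{-\frac1q}u^{-\frac1\gamma},\qquad\Lambda(x)=\lambda\,d(x)^{\frac\sigma{q-1}}.
\]
The eikonal equation reads $|\nabla u|=E(u)$, that is $|\nabla(\gamma\ell(u))|=1$. The scaling $u\mapsto R^\beta u(R\,\cdot)$ changes $\lambda$ into $\lambda R^{\frac\sigma{q-1}}$, divides $d$ and $\ell(u)$ by $R$, and preserves $\Lambda$. We also note that
\begin{equation}\label{id}
E(d^{-\beta})=\Lambda^{\frac1q}d^{-\beta-1},\qquad d^{\beta+1}E(u)=\Lambda^{-\frac\gamma q}\big(d/\ell(u)\big)^{\gamma+1}.
\end{equation}
By Proposition \ref{A2}, for any $\eps>0$,
\begin{equation}\label{G}
|\nabla u|\le(1+\eps)E(u)+C_\eps d^{-\beta-1}\quad\text{and}\quad d\le C\ell(u)\qquad\text{where }\Lambda\le1.
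\end{equation}

Let $S\neq\emptyset$ be the singular set under consideration and $r(x)=\dist(x,S)$. We say that a property holds {\it near $S$} if it holds for $r(x)<r_0$, provided $r_0$ and $\Lambda_0=\lambda r_0^{\frac\sigma{q-1}}$ are small enough. The smallness required of $\Lambda_0$ will depend only on $N,p,q$ and on the parameter $\eps$, which will itself be fixed in terms of $N,p,q$. If $\sigma>0$ it is obtained by reducing $r_0$. If $\sigma=0$ it is a condition $M\ge M_2(N,p)$. Unless otherwise stated, the constants $c,C$ of this section depend only on $N,p,q$.

\subsection{Estimates from below}

We set
\[
s=1+\tfrac12(N+1-Nq),\qquad a=N-2+s,\qquad\kappa_0=\tfrac12s(s-1).
\]
Then $1<s<\frac32$ and $(\alpha-a)(p-1)\ge(\beta-a)(q-1)\ge s-1$. By \eqref{H}, a bound $u\le Cd^{-a}$ for small $d$ implies
\begin{equation}\label{drift}
|\nabla u|^{q-1}\le Cd^{s-2},\qquad u^p+|\nabla u|^q\le Cd^{s-3}u.
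\end{equation}

\begin{lemma}\label{IL}
Let $y\in\bd$, and assume that $d$ is smooth with $R|D^2d|\le1$ in $\Om\cap B_{4R}(y)$. If a solution satisfies $\Delta u\le\kappa_0d^{-2}u$ and $u\le K(R/d)^\beta$ in this set, then $u\le CK(R/d)^a$ in $\Om\cap B_R(y)$, and $y\in\CR(u)$.
\end{lemma}

\begin{proof}
We may take $R=1$. Let $\zeta$ be a cut-off function supported in $B_4(y)$ and equal to $1$ on $B_2(y)$. Let $j=\beta+2$, $\rho=(d-t)_+$ and $\xi=\zeta^j\rho^s\in W^{2,1}$. Where $\rho>0$, Young's inequality gives
\[
\Delta\xi-\kappa_0d^{-2}\xi\ge\rho^{s-2}\zeta^{j-2}(\kappa_0\zeta^2-C\rho\zeta-C\rho^2)\ge\tfrac{\kappa_0}2\rho^{s-2}\zeta^j-C\rho^{s+\beta}.
\]
Since $\int u(\Delta\xi-\kappa_0d^{-2}\xi)\,dx\le0$, letting $t\to0$ yields $\int_{\Om\cap B_2(y)}ud^{s-2}dx\le CK$. By \eqref{H}, $u\ge cu(x)$ in $B_{d(x)/2}(x)$, and the pointwise bound follows. Then $y\in\CR(u)$ by \eqref{drift} and the integral bound.
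\end{proof}

\begin{lemma}\label{prop}
Let $0<\eps\le1$. There exist $K_\eps,\Lambda_\eps>0$ with the following property. Let $x(t)$, $t\ge0$, be a segment parametrized by length, along which $\Lambda\le\Lambda_\eps$ and $(d\circ x)'\ge\eps$. If $z=u-K_\eps d^{-\beta}$ is positive at $x(0)$, then it stays positive and
\[
\gamma\ell(z(x(t)))\le\gamma\ell(z(x(0)))+(1+\eps)t.
\]
\end{lemma}

\begin{proof}
Where $z>0$, \eqref{G} and \eqref{id} give
\[
|\nabla u|\le(1+\eps)E(z)+C_\eps\big(1+K_\eps^{p/q}\Lambda^{1/q}\big)d^{-\beta-1}.
\]
Take $K_\eps=2C_\eps/(\beta\eps)$ and $\Lambda_\eps=\min\{1,K_\eps^{-p}\}$. Then $z'\ge-(1+\eps)E(z)$ along the segment, that is $(\gamma\ell(z))'\le1+\eps$.
\end{proof}

\begin{lemma}\label{low}
Let $\CS(u)=S$ and $0<\eps\le1$. Near $S$,
\[
\gamma\ell(u(x))\le(1+\eps)r(x)\quad\text{if }\ d(x)\ge\eps r(x).
\]
\end{lemma}

\begin{proof}
Let $y\in S$ with $|x-y|=r(x)$, and $K=K_{\eps/2}$. If $u\le(K+1)d^{-\beta}$ in a neighbourhood of $y$, then $\lambda d^2u^{p-1}\le(K+1)^{p-1}\Lambda\le\kappa_0$ there, and $y$ is regular by Lemma \ref{IL}. Hence there are points $x_n\to y$ where $z=u-Kd^{-\beta}\ge d^{-\beta}$, so that $\ell(z(x_n))\to0$. The signed distance to $\bd$ has mean slope at least $\eps$ on $[y,x]$, and its slope oscillates by at most $C_\Om r_0$. So Lemma \ref{prop} applies on $[x_n,x]$, with $\eps/2$, for large $n$. We let $n\to\infty$.
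\end{proof}

\subsection{The boundary layer}

From now on $u$ and $u_1$ are two solutions with the same trace $(S,\mu)$, and $w=u-u_1$. By Proposition \ref{reg}, $w$ vanishes continuously on $\bd\setminus S$. We introduce a large parameter $\omega$ and set $\eps=\omega^{-3}$. The exterior of the layer is the set
\[
\CB=\{x\in\Om:d^{\beta+1}E(u)\ge1\}.
\]
For $x$ near $S$, let $x^*$ be the first point of $\CB$ on the half-line $x+t\nu(x)$, $t\ge0$. We define the {\it level} of $u$ at $x$ by $A(x)=u(x^*)$.

This point exists. Indeed, at $x'=x+\eps r(x)\nu(x)$, Lemma \ref{low} gives $\gamma\ell(u(x'))\le(1+\eps)^2r(x)$, so $x'\in\CB$ by \eqref{id}. On $[x^*,x']$ we have $d^{-\beta-1}\le E(A(x))$, hence $\ell(\max\{u,A(x)\})$ is $C$-Lipschitz there by \eqref{G}. Therefore
\begin{equation}\label{lev}
\gamma\ell(A(x))\le(1+C\eps)r(x)\quad\text{near }S.
\end{equation}

We now fix $x_0$ near $S$ and {\it normalize} at $x_0$, which means that we apply the scaling with $R=A(x_0)^{-1/\beta}$ and keep the same notation. By \eqref{lev}, $\ell(R^{-\beta})\le Cr_0\le r_0\Lambda_0^{-1/q}=\ell(r_0^{-\beta})$, so $R\le r_0$. After normalization $A(x_0)=1$ and $\lambda\le\Lambda_0$. We set
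\[
E_1=E(1),\qquad T=E_1^{1-q},\qquad L=\eps\,\ell(1)=\eps/E_1,\qquad\varrho=\min\{d,T\},
\]
so that
\[
E_1=T^{-\beta-1},\qquad\lambda=T^{-\beta-2},\qquad1\ll T\ll L.
\]
Since $r_0$ is small, \eqref{lev} shows that $|D^2d|\le E_1$ in $\Om\cap B_{4L}(x_0)$ and that this ball does not meet $S$. We denote by $o(1)$ a quantity which tends to $0$ with $\lambda$, uniformly, for fixed $\omega$. Finally we introduce the translated solution
\[
\bar u(x)=u(x+T\nu(x_0)).
\]

\begin{lemma}\label{layer}
After normalization at $x_0$, the following estimates hold in $\Om\cap\overline B_L(x_0)$.\smallskip

\noindent 1- $|u-1|\le C(\eps+d^{-\beta})$ and $|\nabla u|\le C\varrho^{-\beta-1}$.\smallskip

\noindent 2- $|\bar u-1|\le C\eps$, $|\nabla\bar u|\le CE_1$, $|\Delta\bar u|\le C\lambda$, $|u-\bar u|\le C\varrho^{-\beta}$ and $A=\bar u+o(1)$.\smallskip

\noindent 3- $|\nabla u|^{q-1}\le Cd^{s-2}$ where $d\le3$, and $w\le C$.
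\end{lemma}

\begin{proof}
1- We prove this in $B_{2L}(x_0)$. We have $u(x_0^*)=1$, $d(x_0^*)\ge T$ and $|x_0^*-x_0|\le T$. A point of $\Om\cap B_{3L}(x_0)$ can be joined to $x_0^*$ by following the normal up to the height $T$, if necessary, and then a curve of length at most $CL$ in $\{d\ge T\}$. By \eqref{G}, $|\nabla u|\le C\varrho^{-\beta-1}$ where $u\le2$. Integration along the path gives
\[
|\min\{u,2\}-1|\le C(\eps+d^{-\beta}).
\]
In particular $u<2$ where $d\ge C_2$, for some $C_2$. Suppose that $u\ge3+K_1d^{-\beta}$ at a point where $d<C_2$. Since $\gamma(\ell(2)-\ell(3))=c/E_1>2C_2$, Lemma \ref{prop} along the normal gives $u>2$ at the height $C_2$, a contradiction. This proves the first estimate. By \eqref{id} it implies
\begin{equation}\label{Eu}
E(u)\le CE_1+C\lambda^{1/q}d^{-\beta-1},
\end{equation}
and the second estimate follows from \eqref{G}.

2- As $|\nu-\nu(x_0)|\le C\eps$, we have $d(x+t\nu(x_0))\ge d(x)+t/2$ for $0\le t\le T$. The first four estimates follow from 1 and \eqref{El}. By \eqref{Eu} the points where $d\le cT$ are not in $\CB$, and by 1 those where $d\ge CT$ are. Hence $x^*$ and $x+T\nu(x_0)$ are joined by a curve of length at most $CT$ on which $d\ge cT$. Thus $|A-\bar u|\le CT^{-\beta}$.

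3- Where $d\le16$ we have $u\le Cd^{-\beta}$, and $\lambda d^2u^{p-1}\le C\lambda\le\kappa_0$ because $\beta\le\alpha$. Lemma \ref{IL} with $R=4$ and \eqref{drift} give $|\nabla u|^{q-1}\le Cd^{s-2}$ where $d<4$. By \eqref{diff}, Lemma \ref{tent} then applies to $w$ with $R=4$ and $j=\beta$, and gives $w\le C$ where $d<1$. Elsewhere $w\le u\le C$.
\end{proof}

\subsection{The growth lemma}

We fix $1<\theta'<\theta<p/q$, and $\eta\in(0,\frac12)$ such that $q\theta<p(1-\eta)^{p-1}$. We set
\[
Q=wA^\omega,\qquad\hat x=x+\eps\,\ell(A(x))\,\nu(x).
\]

\begin{lemma}\label{grow}
Let $\omega$ be large. For any $x_0$ near $S$ with $w(x_0)>0$ there exists $x_1\in\Om$ such that $|x_1-x_0|=\eps\,\ell(A(x_0))$ and
\[
Q(x_1)\ge Q(x_0)\exp\big(\eps(\omega+\vartheta-C/\omega)\big).
\]
Here $\vartheta=0$ is always admissible, and $\vartheta=\theta$ is admissible if $u_1(\hat x_0)\ge(1-\eta)u(\hat x_0)$.
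\end{lemma}

\begin{proof}
We normalize at $x_0$ and work in $D=\Om\cap B_L(x_0)$ with the operator
\[
\CL f=\Delta f+q|\nabla u|^{q-2}\nabla u\cdot\nabla f.
\]
By Lemma \ref{layer} its drift is bounded by $C/\varrho$. By convexity, any $C^2$ function $Y$ satisfies
\begin{equation}\label{cvx}
\CL(u-Y)\ge\lambda u^p-\Delta Y-|\nabla Y|^q.
\end{equation}

\step{Step 1: the function $w$} The choice $Y=u_1$ gives, where $w>0$,
\[
\CL w\ge\lambda(u^p-u_1^p)\ge\lambda\max\{u^{p-1},pu_1^{p-1}\}\,w>0.
\]
In the case $\vartheta=\theta$, we integrate \eqref{G} for $\min\{u_1,1\}$ from $\hat x_0$, as in Lemma \ref{layer}, and get $u_1\ge1-\eta-C(\eps+d^{-\beta})$ in $D$. Hence in both cases there is $c_0>0$, independent of $\omega$, such that
\begin{equation}\label{Lw}
\CL w\ge(q\vartheta+c_0)\lambda w\quad\text{where }w>0\text{ and }d\ge\sqrt T.
\end{equation}

\step{Step 2: the corrector} Let $k=1+\vartheta/\omega$ and
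\[
h=kE_1\sqrt{|x-x_0|^2+\eps^2L^2},\qquad V=\bar u-h,\qquad Z=u-\bar u+\kappa d^{-\beta},
\]
where $0<\kappa\le1$. The power $d^{-\beta}$ is the boundary profile of Lasry and Lions \cite{LL}. We have $|\nabla h|\le kE_1$ and $|\Delta h|\le CE_1^2/\eps^2=o(1)\lambda$. By Lemma \ref{layer},
\begin{equation}\label{VZ}
|V-1|\le C\eps,\quad|\CL V|\le CE_1/\varrho,\quad|Z|+\varrho|\nabla Z|\le C\varrho^{-\beta}.
\end{equation}
Now $V+Z=u-Y$ with $Y=h-\kappa d^{-\beta}$, and
\begin{gather*}
|\nabla Y|^q\le(1+\eps)k^q\lambda+C_\eps\kappa^qd^{-\beta-2},\\
\Delta d^{-\beta}\ge\beta(\beta+1)d^{-\beta-2}-o(1)(d^{-\beta-2}+\lambda).
\end{gather*}
Since $q>1$ and $\beta(\beta+1)>2$, we can fix $\kappa=\kappa(\eps)$ so small that \eqref{cvx} gives
\[
\CL(V+Z)\ge\lambda(u^p-k^q-C\eps)+\kappa d^{-\beta-2}.
\]

The function $Z$ is not small where $d$ is of order $1$, but the last term leaves room for damping it. Let
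\[
g=\Big(\frac d{d+T}\Big)^\tau,\qquad0<\tau\le\eps.
\]
Then $|\nabla g|\le\tau g/\varrho$, $|\CL g|\le C\tau g/\varrho^2$ and $0\le1-g\le\tau T/d$. Moreover
\begin{equation}\label{gd}
gd^{-\beta-2}\ge\tfrac12\lambda(T/d)^2\quad\text{if }d\le T.
\end{equation}
From \eqref{VZ} and \eqref{gd}, considering separately $d\le T$ and $d\ge T$, we get
\[
(1-g)|\CL V|+2|\nabla g||\nabla Z|+|Z\CL g|\le C\tau(gd^{-\beta-2}+\lambda).
\]
We use this in the identity
\[
\CL(V+gZ)=g\CL(V+Z)+(1-g)\CL V+2\nabla g\cdot\nabla Z+Z\CL g.
\]
Fixing $\tau=\tau(\eps)$ such that $C\tau\le\kappa/2$, we obtain
\begin{equation}\label{corrector}
\CL(V+gZ)\ge\lambda g(u^p-k^q)-C\eps\lambda+\tfrac\kappa2gd^{-\beta-2}.
\end{equation}
Furthermore $|gZ|\le CT^{-\tau}$ where $d\ge1$.

For the innermost part of the layer we use $\Phi=\varphi^j$, where $\varphi=(3^{s-1}-d^{s-1})_+$ and $j\ge3$. By Lemma \ref{layer}-3, where $d<3$,
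\[
\CL\Phi\ge j(s-1)\varphi^{j-2}\Big[\big((j-1)(s-1)-C\varphi\big)d^{2s-4}+(2-s)\varphi\,d^{s-3}\Big].
\]
We fix $j$ so large that $\CL\Phi\ge0$ in $D$, and $\CL\Phi\ge c/d$ where $d\le2$.

\step{Step 3: the maximum principle} Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Set $m=w(x_0)$ and
\[
\Theta=\frac wm+\omega\big(V+\chi(d)gZ\big)+T^{-\tau/2}\Phi=\frac wm+\omega V+o(1).
\]
This function is continuous on $\overline D$. Let $x_1$ be a maximum point. From $\Theta(x_1)\ge\Theta(x_0)$ and \eqref{VZ} we get $w(x_1)/m\ge1-C\omega\eps>0$. So $x_1\in\Om$ and $\CL w(x_1)>0$. We claim that $\CL\Theta(x_1)>0$. There are three cases.

(i) If $d(x_1)\ge\sqrt T$, then $u^p\ge1-C\eps$. As $\omega(k^q-1)\le q\vartheta+C/\omega$, \eqref{Lw} and \eqref{corrector} give $\CL\Theta\ge\lambda(c_0-C/\omega)>0$.

(ii) If $2\le d(x_1)\le\sqrt T$, then \eqref{gd} and \eqref{corrector} give $\CL\Theta\ge\omega\lambda(\kappa T/4-C)>0$.

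(iii) If $d(x_1)\le2$, then $|\CL V|\le CE_1/d$. Also $|\CL(\chi(d)gZ)|\le CT^{-\tau}$, since $Z$, $\nabla Z$ and $\Delta Z$ are bounded for $1\le d\le2$. Hence $\CL\Theta\ge(cT^{-\tau/2}-C\omega T^{-\tau})/d>0$.

Therefore $x_1\notin D$, that is $|x_1-x_0|=L$. Then $h(x_1)-h(x_0)\ge k\eps(1-\eps)$. Since $\bar u=A+o(1)$ and $A(x_0)=1$, the inequality $\Theta(x_1)\ge\Theta(x_0)$ yields
\[
\frac{w(x_1)}m\ge1+X,\qquad X=\omega k\eps-\omega(A(x_1)-1)-C\omega\eps^2.
\]
Here $|A(x_1)-1|\le C\eps$ and $|X|\le C\omega\eps$. Taking logarithms,
\[
\ln\frac{w(x_1)}m+\omega\ln A(x_1)\ge\omega k\eps-C\omega^2\eps^2=\eps(\omega+\vartheta-C/\omega).\qedhere
\]
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{uniq}
Let $q<\frac{N+1}N$. Assume $\sigma>0$, or $\sigma=0$ and $M\ge M_2(N,p)$. Then two solutions with the same trace coincide.
\end{proposition}

\begin{proof}
By Proposition \ref{reg} we may suppose $S\ne\emptyset$, and it suffices to prove that $w\le0$. We fix $\omega$ large, and then $r_0$ such that the previous results hold for $r<r_0$. We work in the variables of \eqref{El}, without normalization. Where $w>0$ we set $\Xi=Q^{\frac1{\omega+1}}$. By Lemma \ref{layer}-3 we have $w\le CA$, hence
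\begin{equation}\label{XiA}
\ell(A)\le(1+C/\omega)\,\ell(\Xi).
\end{equation}

\step{Step 1: an upper bound for $Q$} We claim that there is $C_3$ such that
\begin{equation}\label{up}
r\le(1+C_3/\omega)\,\gamma\ell(\Xi)\quad\text{where }w>0\text{ and }r<r_0/2.
\end{equation}
Starting from such a point $x_0$, we iterate Lemma \ref{grow} with $\vartheta=0$ as long as $r(x_j)<r_0$. Then $\ell(\Xi(x_j))\le\ell(\Xi(x_0))\exp(-j\eps(1-C/\omega)/\gamma)$, and by \eqref{XiA}
\[
\sum_j|x_{j+1}-x_j|=\eps\sum_j\ell(A(x_j))\le(1+C_3/\omega)\,\gamma\ell(\Xi(x_0)).
\]
Suppose that the right-hand side is smaller than $r(x_0)$. Then the chain is infinite, it converges to a point $x_\infty\notin S$, and $A(x_j)\to\infty$. By \eqref{G}, $|x_j^*-x_j|\le d(x_j^*)\le C\ell(A(x_j))\to0$. Thus $x_j^*\to x_\infty$, which is a regular boundary point. Near this point $u=O(d^{1-N})$, so
\[
d^{\beta+1}E(u)=O\big(d^{(\beta+2-(N-1)p)/q}\big)\to0.
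\]
This contradicts $x_j^*\in\CB$, and \eqref{up} follows. In particular $Qr^{\gamma(\omega+1)}$ is bounded from above for $r<r_0/2$.

\step{Step 2: $\vartheta=\theta$ is admissible if $r(x_0)<r_0/4$} By Lemma \ref{layer}-1, $\hat x_0\in\CB$. So $A=u$ at $\hat x_0$, and $d\ge\frac\eps2\ell(u)$ there. Suppose that $w>\eta u$ at this point. Then $\Xi\ge\eta^{\frac1{\omega+1}}u$, and \eqref{up} gives $r\le(1+C/\omega)\gamma\ell(u)$. In particular $d\ge c\eps r$. Applying Lemma \ref{low} to $u_1$ we obtain, at $\hat x_0$,
\[
\gamma\ell(u_1)\le(1+\eps)r\le(1+C/\omega)\,\gamma\ell(u).
\]
Hence $u_1\ge(1-C/\omega)u$, which contradicts $w>\eta u$ when $\omega$ is large.

\step{Step 3: conclusion} Suppose that $Q$ is not bounded from above on $\{r<r_0/4\}$. Choose $x_0$ in this set such that $Q(x_0)$ is positive and larger than the supremum of $Q$ on $\{r_0/4\le r<r_0/2\}$, which is finite by Step 1. We iterate Lemma \ref{grow} with $\vartheta=\theta$. Since $Q(x_j)$ increases and $r(x_{j+1})\le2r(x_j)$, the chain stays in $\{r<r_0/4\}$. Moreover $Q(x_j)\to\infty$, so $r(x_j)\to0$ by Step 1. By \eqref{lev},
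\[
\gamma\ln r(x_{j+1})\ge\gamma\ln r(x_j)-\eps(1+C\eps).
\]
Hence the logarithm of $Qr^{\gamma(\omega+\theta')}$ increases at each step by at least $\eps(\theta-\theta'-C/\omega)>0$. But this quantity tends to $0$ by Step 1, because $\theta'>1$. This is a contradiction.

Therefore $wA^\omega$ is bounded from above near $S$. Since $A\to\infty$ as $r\to0$ by \eqref{lev}, we have $\limsup w\le0$ at $S$, and so at every point of $\bd$. The comparison principle gives $w\le0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T1}.} Condition \eqref{sub} is necessary by Proposition \ref{nec}. If it holds, $\Tr$ is onto by Proposition \ref{ex}. It is injective by Proposition \ref{uniq} if $\sigma>0$, and by Theorem \ref{T3} and the uniqueness theorem of \cite{MV1,MVb} for \eqref{EF} if $\sigma<0$.\qed\medskip

\noindent{\it Proof of Corollary \ref{C}.} By \eqref{dich} and Proposition \ref{reg}, a positive solution vanishes continuously on $\bd\setminus\{0\}$ if and only if its trace is $(\emptyset,k\delta_0)$ with $k>0$, or $(\{0\},0)$. Each trace corresponds to one solution, and $u_k$ increases with $k$ by Proposition \ref{reg}. As in the proof of Proposition \ref{ex}, the limit $u_\infty$ has trace $(\{0\},0)$. The estimate from below is Lemma \ref{low}, written for \eqref{E}. Since $\gamma p>\gamma+2$, the function $(1+\eps)X_M(|x|-\kappa)^{-\gamma}$ is a supersolution of \eqref{E} for $\kappa<|x|<r_\eps$, where $r_\eps$ does not depend on $\kappa$. Adding a constant, comparing and letting $\kappa\to0$ gives the estimate from above.\qed

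\section{The case $q=\frac{2p}{p+1}$}

{\it Proof of Theorem \ref{T2}.} Assertion 1 follows from Propositions \ref{reg} and \ref{ex}, and the case of large $M$ from Proposition \ref{uniq}. We return to the form \eqref{E} and assume $M\le1$. Let $u_1,u_2$ have the same trace $(S,\mu)$ with $S\ne\emptyset$. We set $w=u_2-u_1$, which vanishes continuously on $\bd\setminus S$, and we work in $\{r<r_0\}$ with $r_0$ small. The constants $c,C$ depend only on $N$ and $p$.

\step{Step 1: an upper bound for $w$} By \eqref{KO}, $u_i\le Cd^{-\alpha}$. Then \eqref{H} and \eqref{diff} give
\begin{equation}\label{sm}
-\Delta w+pu_1^{p-1}w\le CM|\nabla w|/d\quad\text{where }w>0.
\end{equation}
Assume $CM\le\frac14$. If $d(x)\le r(x)/10$ we apply Lemma \ref{tent} in the ball of radius $r(x)/2$ centred at the projection of $x$ on $\bd$. Otherwise we use \eqref{KO}. In both cases
\begin{equation}\label{wup}
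w\le Cd^{1/2}r^{-\alpha-1/2}.
\end{equation}

\step{Step 2: a lower bound for $u_1$} Let $y\in S$. By Lemma \ref{IL} there are points $x_n\to y$ where $d^2u_1^{p-1}>\kappa_0$. Set $\rho=|x-x_n|$ and $f=d^s\rho^{-\alpha-s}$, and consider the region $d(x_n)/2<\rho<R_0$, in which $d\le3\rho$. Taylor's formula gives $\nabla d\cdot(x-x_n)\le d+C_\Om\rho^2$. Hence, for $R_0$ small,
\[
\frac{\Delta f}f\ge\frac{s(s-1)}{d^2}-\frac{C_\Om}d+\frac{(\alpha+s)(\alpha-a)}{\rho^2}\ge\frac{\kappa_0}{d^2}\ge cf^{p-1}.
\]
For $c_*$ small, $c_*(f-3^sR_0^{-\alpha})$ is therefore a subsolution where it is positive. By \eqref{H} it is smaller than $u_1$ on the sphere $\rho=d(x_n)/2$, and it is nonpositive on the rest of the boundary of the region. Comparing and letting $n\to\infty$ we obtain, for any fixed $c_1>0$ and $r_0$ small enough,
\begin{equation}\label{ulow}
u_1\ge c\,c_1^sr^{-\alpha}\quad\text{where }d\ge c_1r.
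\end{equation}

\step{Step 3: a strict supersolution} Let $\tilde r$ be a regularized distance to $S$, so that $\tilde r$ is comparable with $r$, $|\nabla\tilde r|\le C$ and $|D^2\tilde r|\le C/r$. For $\alpha\le b\le\alpha+1$ set $h_b=d^{1/2}\tilde r^{-b-1/2}$. Then $d|\nabla h_b|+d^2|\Delta h_b|\le Ch_b$. We fix $c_1$ such that $-\Delta h_b\ge h_b/(8d^2)$ where $d\le c_1r$.

Let $\Psi_1=u_1^{1-\kappa}h_{\alpha+1}^\kappa$. By concavity of the geometric mean, and since $\Delta u_1\le u_1^p$,
\[
\frac{-\Delta\Psi_1+pu_1^{p-1}\Psi_1}{\Psi_1}\ge(p-1)u_1^{p-1}-\kappa\frac{\Delta h_{\alpha+1}}{h_{\alpha+1}}\ge\frac\kappa{8d^2}
\]
if $\kappa=\kappa(N,p)$ is small; here \eqref{ulow} is used where $d\ge c_1r$. In that region we also have $h_{\alpha+\kappa}\le C\Psi_1$. Hence, for $K$ large, $\Psi=K\Psi_1+h_{\alpha+\kappa}$ satisfies
\[
-\Delta\Psi+pu_1^{p-1}\Psi\ge c\Psi/d^2,\qquad|\nabla\Psi|\le C\Psi/d.
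\]
If $M\le M_1(N,p)$, it follows from \eqref{sm} that $w-\tau\Psi$ has no positive local maximum, for any $\tau>0$. By \eqref{wup}, $w\le Cr^\kappa\Psi$, so $w-\tau\Psi\le0$ in a neighbourhood of $S$. Consequently $w-\tau\Psi\le\sup_{\{r=r_0\}}w_+$ in $\{r<r_0\}$. Let $\tau\to0$. If $\sup_\Om w$ were positive it would be achieved in $\Om$, which is impossible. Thus $u_2\le u_1$, and by symmetry $u_1=u_2$.\qed\medskip

\noindent{\it Remark.} We conjecture that Theorem \ref{T2}-2 holds for all $M>0$. For $S=\{0\}$ and $\mu=0$, the corresponding question in a half-space is the uniqueness of the positive separable solution, which is another open problem of \cite{BGV2}. The classification when $\sigma\ge0$ and $q\ge\frac{N+1}N$ also remains open.

\appendix
\section{Appendix: the a priori estimates}

The first estimate, of Keller-Osserman type, is due to \cite{BGV1,BGV2}.

\begin{proposition}\label{A1}
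Let $1<q<p$, $M\ge0$ and $b=\max\{\alpha,\gamma\}$. There exists $C=C(N,p,q)$ such that
\[
h(x)=C\big(R^{-\alpha}+M^{\frac1{p-q}}R^{-\gamma}\big)\big(1-|x|^2/R^2\big)^{-b}
\]
is a supersolution of \eqref{E} in $B_R$. Hence any solution in $\Om$ satisfies
\begin{equation}\label{KO}
u\le C\big(d^{-\alpha}+M^{\frac1{p-q}}d^{-\gamma}\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $b+2\le bp$ and $(b+1)q\le bp$, both $\Delta h$ and $M|\nabla h|^q$ are at most $\frac12h^p$ when $C$ is large.
\end{proof}

\begin{proposition}\label{A2}
Let $1<q<\min\{p,2\}$. Any positive solution of \eqref{El} satisfies \eqref{H} and \eqref{G}, with constants depending only on $N,p,q$ and $\eps$. Estimate \eqref{H} also holds for \eqref{E} and \eqref{EF}.
\end{proposition}

\begin{proof}
\step{Step 1} We use the Bernstein method, as in \cite{Li}, to prove that a solution in a neighbourhood of $\overline B_R(x)$ satisfies
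\begin{equation}\label{B}
|\nabla u(x)|\le(1+\eps)E\big(\sup_{B_R(x)}u\big)+C_\eps R^{-\beta-1}.
\end{equation}
By scaling we take $B_R(x)=B_1$. The function $u$ is of class $C^3$, and $z=|\nabla u|^2$ satisfies
\[
\Delta z+qz^{\frac{q-1}2}|\nabla z|\ge\tfrac2N(\Delta u)^2.
\]
Let $m=(1+\eps)E(\sup_{B_1}u)$. Where $z\ge m^2$ the right-hand side is at least $c_\eps z^q$. The function $Y=K(1-|x|^2)^{-\frac2{q-1}}$ satisfies $|\nabla Y|\le CK^{\frac{1-q}2}Y^{\frac{q+1}2}$ and $\Delta Y\le CK^{1-q}Y^q$. At a positive maximum of $z-m^2-Y$ we would have $c_\eps\le C(K^{1-q}+K^{\frac{1-q}2})$, which is false for $K$ large. Hence $z(0)\le m^2+K$.

\step{Step 2: the case $\Lambda\le1$} After scaling, $u$ is a solution in $B_1$ with $\lambda\le1$, and we estimate it at $0$. By \eqref{KO}, $u\le C\lambda^{-\frac1{p-q}}$ in $B_{1/2}$. This means $E(u)\le Cu$, and gives the second inequality in \eqref{G}. For $c\le\frac12$ let
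\[
K=\sup_{|x|<c}(c-|x|)^{\beta+1}|\nabla u(x)|.
\]
Then $u(x)\le u(0)+K(c-|x|)^{-\beta}/\beta$. Using \eqref{B} with $R=(c-|x|)/2$ we get $K\le C(u(0)+1)+CcK$. For $c$ small this yields
\[
|\nabla u|\le C(u(0)+1)\quad\text{in }B_{c/2}.
\]
So $\sup_{B_R}u\le(1+CR)u(0)+C$ for $R\le c/2$, and \eqref{B} with a small $R=R(\eps)$ gives the first inequality in \eqref{G}.

If $u(0)\ge1$ we have also obtained \eqref{H}. If $u(0)\le1$, then $\lambda u^{p-1}$ and $|\nabla u|$ are bounded in $B_{c/2}$. Thus $u$ is a positive solution of a linear equation with bounded coefficients, and \eqref{H} follows from the Harnack inequality and the interior estimates \cite{GT}.

\step{Step 3: the case $\Lambda\ge1$} Now $\lambda\ge1$ after scaling, and \eqref{KO} gives $\lambda u^{p-1}\le C$ and $u\le C$ in $B_{3/4}$. By \eqref{B}, $|\nabla u|\le C$ in $B_{1/2}$, and the same linear argument applies. It also applies to \eqref{EF}. Finally \eqref{H} is unchanged when $u$ is multiplied by a constant, so it holds for \eqref{E}.
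\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains, J. Anal. Math. 72 (1997), 45--92.

\bibitem{BG} C. Bandle, E. Giarrusso, Boundary blow up for semilinear elliptic equations with nonlinear gradient terms, Adv. Differential Equations 1 (1996), 133--150.

\bibitem{BGV1} M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro, L. V\'eron, Measure data problems for a class of elliptic equations with mixed absorption-reaction, arXiv:2103.02327.

\bibitem{BGV2} M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro, L. V\'eron, Boundary singular solutions of a class of equations with mixed absorption-reaction, arXiv:2007.16097.

\bibitem{BGV3} M.-F. Bidaut-V\'eron, M. Garc\'{\i}a-Huidobro, L. V\'eron, Singular solutions of some elliptic equations involving mixed absorption-reaction, arXiv:2107.13399.

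\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, R\'esultats d'existence pour certains probl\`emes elliptiques quasilin\'eaires, Ann. Scuola Norm. Sup. Pisa (4) 11 (1984), 213--235.

\bibitem{DFP} B. Devyver, M. Fraas, Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, J. Funct. Anal. 266 (2014), 4422--4489.

\bibitem{Dy} E. B. Dynkin, Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations, Amer. Math. Soc., 2004.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{GV} A. Gmira, L. V\'eron, Boundary singularities of solutions of some nonlinear elliptic equations, Duke Math. J. 64 (1991), 271--324.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, Math. Ann. 283 (1989), 583--630.

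\bibitem{LG} J.-F. Le Gall, A probabilistic Poisson representation for positive solutions of $\Delta u=u^2$ in a planar domain, Comm. Pure Appl. Math. 50 (1997), 69--103.

\bibitem{Li} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, J. Anal. Math. 45 (1985), 234--254.

\bibitem{Ma} M. Marcus, Complete classification of the positive solutions of $-\Delta u+u^q=0$, J. Anal. Math. 117 (2012), 187--220; arXiv:1009.3872.

\bibitem{MN} M. Marcus, P.-T. Nguyen, Elliptic equations with nonlinear absorption depending on the solution and its gradient, arXiv:1409.7191.

\bibitem{MV1} M. Marcus, L. V\'eron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, Arch. Rational Mech. Anal. 144 (1998), 201--231.

\bibitem{MV2} M. Marcus, L. V\'eron, Removable singularities and boundary traces, J. Math. Pures Appl. 80 (2001), 879--900.

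\bibitem{MV3} M. Marcus, L. V\'eron, The precise boundary trace of positive solutions of the equation $\Delta u=u^q$ in the supercritical case, arXiv:math/0610102.

\bibitem{MVb} M. Marcus, L. V\'eron, Nonlinear Second Order Elliptic Equations Involving Measures, De Gruyter, 2014.

\bibitem{Ms} B. Mselati, Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation, Mem. Amer. Math. Soc. 168 (2004), no. 798.

\bibitem{NV} T. Nguyen Phuoc, L. V\'eron, Boundary singularities of solutions to elliptic viscous Hamilton-Jacobi equations, arXiv:1109.2808.

\end{thebibliography}
\end{document}
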